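\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Skew-symmetric EW matrices and tournaments]{Skew-symmetric EW matrices and tournaments: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Greaves and Suda, conjectured by Armario, that a skew-symmetric EW matrix exists precisely when a tournament with a prescribed spectrum does.
Both implications come from one determinant identity.
\end{abstract}

\maketitle

\section{Introduction}

The letters $I$ and $J$ stand for the identity matrix and the square all-ones matrix, with a subscript giving the order where needed.
The column vectors $\mathbf 0$ and $\mathbf 1$ have all their entries equal to $0$ and $1$ respectively, and $\chi_M(x):=\det(xI-M)$.

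Ehlich~\cite{Ehlich} and Wojtas~\cite{Wojtas} proved that the determinant of a $\{\pm1\}$-matrix $M$ of order $4t+2$ is at most $(8t+2)(4t)^{2t}$ in absolute value.
The bound is attained if
\[
MM^\top=M^\top M=4tI+2\diag(J_{2t+1},J_{2t+1}),
\]
in which case $M$ is an \textbf{EW matrix}.
By custom, an EW matrix is termed \textbf{skew-symmetric} when $M+M^\top=2I$.

By a \textbf{tournament matrix} we mean a $\{0,1\}$-solution $A$ of $A+A^\top=J-I$.
Reid and Brown~\cite{RB} related Hadamard matrices of skew type to doubly regular tournaments, and Armario~\cite{Armario} conjectured a spectral counterpart for EW matrices.
His conjecture is now a theorem of Greaves and Suda.

\begin{theorem}[{\cite[Theorem 1.1]{GS}}]\label{thm:main}
Let $t$ be a positive integer and put
\[
p(x):=\left(x^3-(2t-1)x^2-t(4t-1)\right)\left(x^2+x+t\right)^{2t-1}.
\]
A skew-symmetric EW matrix of order $4t+2$ exists if and only if $\chi_A=p$ for some tournament matrix $A$.
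\end{theorem}

(For $t=0$ the expression $p(x)$ reduces to $x$, and both matrices trivially exist.)

The proof in \cite{GS} works with main angles, which measure the projections of $\mathbf 1$ onto eigenspaces.
In each direction these are found from a linear system and substituted into a formula of Nozaki and Suda~\cite{NS}.
The forward direction also needs Armario's determination of the score vector of $A$.
The converse needs a lemma of Kirkland and Shader~\cite{KS} on eigenvalues of $A$ with real part $-1/2$, and a structure lemma for positive semidefinite $\{0,\pm1\}$-matrices from \cite{GKMS}.
Later papers \cite{BBLZ,GS2} quote the results of \cite{GS}, and we know of no other proof.

Our proof uses none of these ingredients and assumes only standard linear algebra.
We write $\chi_A$ in terms of the characteristic polynomials of two skew-symmetric matrices, one of odd order and one of even order.
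Parity separates the two polynomials, which gives the converse.
For an EW matrix one polynomial is a constant multiple of the derivative of the other, which gives the forward direction.
From earlier work we retain the bordering construction \eqref{eq:border} of \cite{RB,Armario} and the spectral description of skew-symmetric EW matrices from \cite{GS}, which is proved in full as Lemma~\ref{lem:ew}.

Section~\ref{sec:tools} contains two general lemmas on characteristic polynomials, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them.

\section{Tools for bordered tournament matrices}\label{sec:tools}

In this note a \textbf{Seidel matrix} is a matrix $S=-S^\top$ whose off-diagonal entries are all $\pm1$.
Transposing $yI-S$ shows that $\chi_S$ is an even polynomial if $S$ has even order, and an odd polynomial if $S$ has odd order.

To a tournament matrix $A$ of order $n$ we attach the Seidel matrices
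\begin{equation}\label{eq:border}
K:=A-A^\top
\qquad\text{and}\qquad
S:=\begin{pmatrix}0&\mathbf 1^\top\\-\mathbf 1&K\end{pmatrix}.
\end{equation}
Every Seidel matrix with first row $(0,\mathbf 1^\top)$ arises in this way, from $A=(J-I+K)/2$.

\subsection{A determinant identity}

The first lemma links the three characteristic polynomials.

\begin{lemma}\label{lem:identity}
Let $A$, $K$, and $S$ be as in \eqref{eq:border}, and let $y=2x+1$. Then
\[
2^n\chi_A(x)=(y+1)\chi_K(y)-\chi_S(y).
\]
\end{lemma}

\begin{proof}
We have $2(xI-A)=yI-K-J$, so
\[
2^n\chi_A(x)=\det\begin{pmatrix}1&\mathbf 1^\top\\ \mathbf 1&yI-K\end{pmatrix},
\]
as one sees by subtracting the first row from the others.
Now write the first row as $(y+1,\mathbf 0^\top)-(y,-\mathbf 1^\top)$ and use linearity of the determinant in that row.
\end{proof}

At $y=-1$ this is the known relation $\det(I+S)=2^n\det(I+A)$; see the proof of \cite[Lemma 2.2]{GS2}.
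The general case can also be reached by eliminating the main angles between \cite[Corollary 2.4]{NS} and the bordered determinant in the proof of \cite[Lemma 3.8]{GS}.
For earlier work on the spectra of $A$ and $K$, see \cite{GKS}.

\subsection{Removing the border}

The second lemma transfers to Seidel matrices a standard argument for walk-regular graphs~\cite{GM}, in particular for regular graphs with four eigenvalues~\cite{vD}.

\begin{lemma}\label{lem:derivative}
Let $K$ and $S$ be as in \eqref{eq:border}.
If $S$ has at most four distinct eigenvalues, then $\chi_K=\chi_S'/(n+1)$.
\end{lemma}

\begin{proof}
Let $y$ be a number that is not an eigenvalue of $S$.
Since $S$ is diagonalisable, interpolating $1/(y-\theta)$ at its eigenvalues $\theta$ expresses $(yI-S)^{-1}$ as a linear combination of $I$, $S$, $S^2$, and $S^3$.
These matrices have constant diagonals $1$, $0$, $-n$, and $0$, the odd powers being skew-symmetric.
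Hence the $n+1$ diagonal entries of $(yI-S)^{-1}$ are equal.
The first of them is $\chi_K(y)/\chi_S(y)$ by Cramer's rule.
Their sum is $\sum_\theta 1/(y-\theta)=\chi_S'(y)/\chi_S(y)$, where eigenvalues are counted with multiplicity.
\end{proof}

\section{Proof of the Greaves--Suda theorem}\label{sec:proof}

Define an even polynomial $f$ and an odd polynomial $g$ by
\begin{align*}
f(y)&:=(y^2+8t+1)(y^2+4t-1)^{2t},\\
g(y)&:=f'(y)/(4t+2)=y(y^2+8t-1)(y^2+4t-1)^{2t-1}.
\end{align*}
We first show that $f$ detects EW matrices.
This fact, and the idea of combining integrality with positive semidefiniteness, are from \cite[Lemmas 3.3 and 3.7]{GS}.
Here the argument is carried out directly with vectors in the plane.

\begin{lemma}\label{lem:ew}
A Seidel matrix $S$ of order $4t+2$ has $\chi_S=f$ if and only if $I+P^\top SP$ is an EW matrix for some signed permutation matrix $P$.
\end{lemma}

\begin{proof}
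Put $G:=\frac12\left(SS^\top-(4t-1)I\right)$.
For $M=I+P^\top SP$ we have $MM^\top=M^\top M=4tI+2P^\top GP$, so $M$ is an EW matrix exactly when
\begin{equation}\label{eq:blocks}
P^\top GP=\diag(J_{2t+1},J_{2t+1}).
\end{equation}
Since $SS^\top=-S^2$ and $\chi_S$ is even, we have $\chi_S=f$ exactly when $G$ has eigenvalues $2t+1,2t+1,0,\dots,0$.
This is certainly so if \eqref{eq:blocks} holds.

Conversely, if $G$ has these eigenvalues, then it is the Gram matrix of $4t+2$ vectors spanning $\mathbb R^2$.
The diagonal entries of $SS^\top$ equal $4t+1$, and the other entries are sums of $4t$ terms $\pm1$, hence even.
Our vectors are therefore unit vectors with integer inner products, so any two are orthogonal or agree up to sign.
Thus, up to sign, each is one of the two members of a fixed orthonormal basis.
Changing signs and reordering gives $P^\top GP=\diag(J_a,J_b)$, and the eigenvalues force $a=b=2t+1$.
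\end{proof}

Next we express $p$ through $f$ and $g$.
With $y=2x+1$ we have $y^2+4t-1=4(x^2+x+t)$ and
\begin{align*}
&(y+1)y(y^2+8t-1)-(y^2+8t+1)(y^2+4t-1)\\
&\qquad=y^3-(4t+1)y^2+(8t-1)y-(8t+1)(4t-1)\\
&\qquad=8\left(x^3-(2t-1)x^2-t(4t-1)\right).
\end{align*}
Hence $2^{4t+1}p(x)=(y+1)g(y)-f(y)$.
Subtracting this from the identity of Lemma~\ref{lem:identity}, we find that every tournament matrix $A$ of order $4t+1$ satisfies
\begin{equation}\label{eq:key}
2^{4t+1}\bigl(\chi_A(x)-p(x)\bigr)=(y+1)\bigl(\chi_K(y)-g(y)\bigr)-\bigl(\chi_S(y)-f(y)\bigr).
\end{equation}
Both directions of the theorem can be read off from this equation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M$ is a skew-symmetric EW matrix of order $4t+2$, and let $D$ be the diagonal matrix whose diagonal is the first row of $M$.
The Seidel matrix $S=D(M-I)D$ has first row $(0,\mathbf 1^\top)$, so it comes from a tournament matrix $A$ as in \eqref{eq:border}.
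Lemma~\ref{lem:ew} gives $\chi_S=f$.
As $f$ has four distinct roots, Lemma~\ref{lem:derivative} gives $\chi_K=g$.
By \eqref{eq:key}, we have $\chi_A=p$.

Conversely, suppose that $A$ is a tournament matrix with $\chi_A=p$.
Then $A$ has order $\deg p=4t+1$, and the right-hand side of \eqref{eq:key} is the zero polynomial in $y$.
Its odd part is $\chi_K-g$, because $\chi_K-g$ is odd and $\chi_S-f$ is even.
So $\chi_K=g$, and then $\chi_S=f$.
By Lemma~\ref{lem:ew}, some $I+P^\top SP$ is an EW matrix of order $4t+2$, and it is skew-symmetric since $S^\top=-S$.
\end{proof}

\end{document}
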